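\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Eu}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\title[Anomalous dissipation for power-law flows]{Anomalous dissipation for unforced power-law flows above the compactness exponent}
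\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct solutions of the unforced three-dimensional power-law system that belong to the energy class and violate the energy equality, for power indices $q$ above the compactness exponent $6/5$. For $q<14/11$, a dense set of data has a continuum of Leray--Hopf solutions with strictly decreasing total energy. For $q<21/16$, any two states in $L^2\cap W^{1,q}$ can be joined by an energy solution in any given time. In particular, a fluid at rest can start to move. For the singular law both ranges are shorter, but still extend beyond $6/5$. The same scheme gives Navier--Stokes solutions in $C(L^2)\cap C(W^{1,5/4})$ with prescribed kinetic energy.
\end{abstract}

\maketitle

\section{Introduction}
We consider a shear-thinning fluid on the torus $\T^3=\R^3/\Z^3$, with no external force:
\begin{equation}\label{eq:pl}
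\partial_t v+\divv(v\otimes v)-\divv\A(Dv)+\nabla\pi=0,\qquad \divv v=0 .
\end{equation}
Here $Dv$ is the symmetric gradient and
\begin{equation}\label{eq:law}
\A(Q)=(\nu_0+\nu_1|Q|)^{q-2}Q,\qquad \nu_0\ge0,\quad \nu_1>0,\quad 1<q<2 .
\end{equation}
By a \emph{field} we always mean a divergence-free vector field with zero mean. An \emph{energy solution} is a field in $C_w([0,T];L^2)\cap L^q(0,T;W^{1,q})$ that solves \eqref{eq:pl} in distributions. Its total energy is
\[
e(t)=\int_{\T^3}|v(t)|^2+2\int_0^t\int_{\T^3}\A(Dv):Dv .
\]
The solution is called \emph{Leray--Hopf} if $e(t)\le e(0)$ for all $t$. It satisfies the \emph{strong energy inequality} if $e$ is non-increasing, and the \emph{energy equality} if $e$ is constant.

We prove three results. For $\nu_0>0$ they can be summarised as follows.
\begin{enumerate}[(A)]
\item If $q<14/11$, a dense set of data has many Leray--Hopf solutions that lose energy strictly faster than viscosity accounts for, on every time interval.
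\item If $q<21/16$, any two states can be joined by an energy solution.
\item If $q<14/11$, the kinetic energy of an energy solution can be prescribed. For the Navier--Stokes equations this can be done in $C(L^2)\cap C(W^{1,5/4})$.
\end{enumerate}
Both thresholds exceed $6/5$, the exponent above which $W^{1,q}$ embeds compactly in $L^2$.

\subsection{Background of the energy balance for power-law flows}
The existence theory of \eqref{eq:pl} rests on compactness. It reaches all $q>6/5$, by the work of Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW}. For $q\ge11/5$ a solution may be used as a test function, and the energy equality follows \cite{Lions,MNRR}. In the range $6/5<q<11/5$, which contains the Navier--Stokes equations, limits of approximate solutions come only with an inequality. Whether that inequality can be strict is a classical question. See \cite{CDG} for estimates of the possible defect in the power-law case.

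\subsection{Earlier results on flexibility}
Burczak, Modena and Sz\'ekelyhidi \cite{BMS} constructed Leray--Hopf solutions with arbitrary total energy for $q<6/5$. For $6/5\le q<11/5$ they obtained distributional solutions with gradients in $L^p$, $p<6/5$, extending the theorem of Buckmaster and Vicol \cite{BV}. These are not known to be energy solutions. Thus convex integration left the energy class exactly where the compactness method begins.

For the Navier--Stokes equations, non-unique Leray--Hopf solutions are now known with a force \cite{ABC} and without one \cite{HWY,HQSZ}. Those solutions obey the energy equality. Cheskidov and Luo \cite{CL1} violated the equality using forces that narrowly miss $L^2_tH^{-1}_x$.

The closest work to ours concerns Sobolev regularity just above the critical embedding. Bru\`e, Colombo and Kumar \cite{BCK} used moving vortex dipoles to build flexible planar Euler flows with vorticity in $C(L^p)$ for some $p>1$. Nguyen and Wang \cite{NW} carried this over to the three-dimensional Navier--Stokes equations with Hill's vortex, reaching $\nabla v\in C(L^p)$ for $p=6/5+5\cdot10^{-5}$.

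We know of no earlier energy solution of the unforced system \eqref{eq:pl} with $q>6/5$ that violates the energy equality.

\subsection{Our contribution}
Set
\[
(q_1,q_2)=\Big(\frac{14}{11},\frac{21}{16}\Big)\ \text{ if }\nu_0>0,\qquad
(q_1,q_2)=\Big(4-\frac{\sqrt{31}}2,\frac{27}{22}\Big)\ \text{ if }\nu_0=0 .
\]
Numerically these pairs are about $(1.273,1.313)$ and $(1.216,1.227)$.

\subsubsection{Anomalous dissipation in the Leray--Hopf class}
\begin{theoremmain}\label{thm:A}
Let $1<q<q_1$, let $a$ be a smooth field and let $\eta>0$. There are $T>0$, a field $v_0$ with $|v_0-a|_{L^2}+|\nabla(v_0-a)|_{L^q}\le\eta$, and a continuum of solutions $v\in C([0,T];L^2\cap W^{1,q})$ of \eqref{eq:pl}, \eqref{eq:law} with $v(0)=v_0$, each of which satisfies
\[
e(t)\le e(s)-\frac{t-s}{\eta}\qquad\text{for all }0\le s\le t\le T .
\]
\end{theoremmain}
These solutions satisfy the strong energy inequality, and they violate the energy equality on every interval.

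\subsubsection{Flexibility of energy solutions}
\begin{theoremmain}\label{thm:B}
Let $1<q<q_2$ and consider \eqref{eq:pl}, \eqref{eq:law}.
\begin{enumerate}[1)]
\item For every $T>0$ and all fields $a,a'\in L^2\cap W^{1,q}$ there is an energy solution with $v(0)=a$ and $v(T)=a'$. If $a$ and $a'$ are smooth, one can take $v\in C([0,T];L^2)$.
\item For every $\eta>0$ there are $T>0$ and a Leray--Hopf solution $v\in C([0,T];L^2)$ with $v(0)\ne0$, $v(T)=0$ and $e(T)\le\eta\,e(0)$.
\end{enumerate}
\end{theoremmain}
Joining $0$ to a nonzero state and back gives a nonzero energy solution with compact support in time. So the paradox of Scheffer and Shnirelman \cite{Sch,Shn} occurs in the energy class of a viscous model with a compactness theory, and weak-strong uniqueness fails in that class. Moreover, an energy solution lies in $W^{1,q}$ at almost every time. Hence every $L^2$ datum that has one energy solution has a continuum of them.

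\subsubsection{Prescribed kinetic energy and the Navier--Stokes case}
\begin{theoremmain}\label{thm:C}
Either let $\A$ be given by \eqref{eq:law} with $q<q_1$ and put $p=q$, or let $\A$ be any Lipschitz map of symmetric matrices with $\A(0)=0$ and put $p=5/4$. Let $T>0$.
\begin{enumerate}[1)]
\item For every smooth $\bar e:[0,T]\to(0,\infty)$ there is a solution $v\in C([0,T];L^2\cap W^{1,p})$ of \eqref{eq:pl} with $\int|v(t)|^2=\bar e(t)$.
\item Any two smooth fields are the values at $t=0$ and $t=T$ of a solution in this class.
\end{enumerate}
\end{theoremmain}
The second alternative covers the Euler and Navier--Stokes equations.

\subsection{What remains open}
Our ranges fall well short of $11/5$, and we do not expect them to be optimal. In particular, we do not settle the energy equality for the unforced Navier--Stokes equations. Unlike \cite{BMS}, we treat only dimension three, and we do not prescribe the total energy exactly.

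\subsection{Methodology and plan}
A vortex $w$ of energy $E$ and radius $r$ has $|\nabla w|_{L^p}\approx E^{1/2}r^{3/p-5/2}$. For $p<6/5$ one may shrink $r$ at will. For $p>6/5$ the energy must decay like a definite power of the radius, so the iteration has to be efficient. Ours has three features.

First, step $n$ cancels only the frequencies below $2^n$ of the current error. Finer parts, including the non-smooth tail of the viscous stress, wait for later steps. The velocity is never mollified.

Second, each step uses one Hill vortex at a time. It makes a long sequence of short flights, each of length slightly below $2^{-n}$. Since it solves the Euler equations, essentially the only force it needs is the one that speeds it up and slows it down. This force is comparable in $L^1$ to the force being cancelled, and on average in time the two cancel down to a much finer scale.

Third, the flights are ordered by a greedy rule, so that no location is ever far ahead of or behind its demand. This makes the temporal corrector very small.

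Several ingredients are borrowed. Exact travelling vortices of variable speed, combined with time averaging, come from \cite{BCK}, and the use of Hill's vortex from \cite{NW}. Temporal correctors are from \cite{BV}, and concentration in time is from \cite{CL2}. Disjoint periodic lines appear in \cite{DS}. Sorting errors by frequency over many overlapping generations is used in \cite{GKN}. The scheduling lemma is a known fact from combinatorics; compare \cite{DiS,Tij}. To control the energy we use Gavrilov's steady flow \cite{Gav}.

\subsection{Organisation of proofs}
Section \ref{sec:main} states the main proposition, which turns an approximate solution into an exact one. Sections \ref{sec:pre} and \ref{sec:vort} contain preliminaries and building blocks. The iteration step is defined in Section \ref{sec:step} and estimated in Section \ref{sec:est}. Section \ref{sec:pf} proves the proposition, and Sections \ref{sec:A}--\ref{sec:C} prove the theorems.

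\subsection{Notation}
We write $|\cdot|_p$ for the norm of $L^p(\T^3)$, and $\PP$ for the orthogonal projection onto fields. Put
\[
\Eu(u)=\partial_tu+\PP\divv(u\otimes u),\qquad \cB(u,u')=\PP\divv(u\otimes u'+u'\otimes u).
\]
Then \eqref{eq:pl} reads $\Eu(v)=\PP\divv\A(Dv)$. For a field $f$ let $\cR f=2D\Delta^{-1}f$. This is a symmetric tensor with $\divv\cR f=f$ and $|\cR f|_1\le C|f|_1$.

Let $\lambda_n=2^n$. Let $S_n$ be the Fourier multiplier with symbol $\chi(|\cdot|/\lambda_n)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Thus $S_nS_m=S_m$ for $m<n$. Put $\Delta_j=S_j-S_{j-1}$ and
\[
\|f\|_s=\sup_{j\ge0}2^{sj}|\Delta_jf|_1 .
\]

\section{Main proposition}\label{sec:main}
From now on $\A$ is any map of symmetric matrices with
\begin{equation}\label{eq:hol}
\A(0)=0,\qquad|\A(Q)-\A(Q')|\le K|Q-Q'|^\theta .
\end{equation}

\begin{defi}
The exponents $(\theta,p,\beta,\gamma,b)$ are \emph{admissible} if
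\[
0<\beta\le\gamma\le\theta\le1,\qquad\gamma<1,\qquad1<p<2,\qquad b>4+\gamma/\theta,
\]
and if, with $\kappa=(2b-\beta)/3$,
\begin{align}
\gamma-\beta+b\theta+(3-4\theta-\gamma)\kappa&>0,\label{eq:V}\\
\gamma-\beta+bp+(3-4p)\kappa&>0.\label{eq:W}
\end{align}
\end{defi}
At step $n$ the error will have size $\lambda_n^{-\beta}$ uniformly in time and $\lambda_n^{-\gamma}$ on average. The vortex will have momentum $\lambda_n^{-b}$ and radius about $\lambda_n^{-\kappa}$. Only Theorem \ref{thm:B} uses $\beta<\gamma$.

Fix $0<T\le T_0$. For $\varphi\ge0$ on $[0,T]$ let
\[
\langle\varphi\rangle=\frac1{T_0}\int_0^T\varphi\,dt,\qquad
[\varphi]_n=\lambda_n^\beta\sup_t\varphi+\lambda_n^\gamma\langle\varphi\rangle .
\]
Let $\osc_s(u)=\sup_{y\ne0}|y|^{-s}\int|\nabla u(x+y)-\nabla u(x)|^\theta dx$, and define
\[
\cL_n(f)=\big[\|f\|_{-1}\big]_n,\quad
\cH(f)=\sup_t\|f\|_{\beta-1}+\big\langle\|f\|_{\gamma-1}\big\rangle,\quad
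\cO(u)=\sup_t\osc_\beta(u)+\langle\osc_\gamma(u)\rangle .
\]

\begin{prop}\label{prop:main}
There is an absolute constant $c_0>0$ with the following property. Fix admissible exponents and $\eps>0$, small enough in terms of the exponents, and put $E_n=\lambda_n^{\eps-\beta}$. For every $M\ge1$ there are $N_0$ and $C$ such that the following holds for $N\ge N_0$.

Let $\A$ satisfy \eqref{eq:hol} with $K\le M$. Let $\lambda_N^{-3}\le T\le T_0$ and $T_0\ge\lambda_N^{-1}$. Let $u$ be a smooth field on $\T^3\times[0,T]$, and let $R$ be a continuous symmetric tensor with $\Eu(u)-\PP\divv\A(Du)=\PP\divv R$. Assume that
\begin{gather}
\big[|R|_1\big]_N\le c_0\lambda_N^\eps,\qquad \cH(\Eu(u))+K\cO(u)\le M,\label{eq:h1}\\
\sup_t\Big(|u|_2+|\nabla u|_1+\lambda_N^{-3/2}|u|_\infty+\lambda_N^{-5/2}|\nabla u|_\infty+\lambda_N^{-2}|\partial_tu|_2\Big)\le M .\label{eq:h2}
\end{gather}
In each of the cases (i), (ii) below there is a solution $v\in C([0,T];L^2)\cap L^p(0,T;W^{1,p})$ of \eqref{eq:pl} with
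\begin{equation}\label{eq:concl}
\sup_t|v-u|_2\le CE_N^{1/2},\qquad\big\langle|\nabla(v-u)|_p^p\big\rangle\le\lambda_N^{-\eps}.
\end{equation}
If $\beta=\gamma$, then also $v\in C([0,T];W^{1,p})$ and $\sup_t|\nabla(v-u)|_p\le\lambda_N^{-\eps}$.
\begin{enumerate}[(i)]
\item If $T\ge\lambda_N^{-1}$, one can arrange that $v=u$ at $t=0$ and at $t=T$.
\item If $\beta=\gamma$, and $\xi\in C^1([0,T])$ satisfies $|\xi|\le E_N$ and $|\xi'|\le\lambda_N$, one can arrange that
\[
|v(t)|_2^2=|u(t)|_2^2+C_*E_N+\xi(t).
\]
Here $C_*$ depends only on $\gamma$ and $\eps$, and $v(0)$ depends on $\xi$ only through $\xi(0)$.
\end{enumerate}
\end{prop}

\section{Preliminaries}\label{sec:pre}
\subsection{Control of $\A$ and choice of exponents}
\begin{lem}\label{lem:exp}
In each of the following cases, \eqref{eq:hol} holds for some admissible exponents with the stated properties.
\begin{enumerate}[(a)]
\item The law \eqref{eq:law} with $q<q_1$; here $p=q$ and $\beta=\gamma$.
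\item The law \eqref{eq:law} with $q<q_2$; here $p=q$.
\item A Lipschitz law with $\A(0)=0$; here $p=5/4$ and $\beta=\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For \eqref{eq:law} we have the standard bound
\[
|\A(Q)-\A(Q')|\le C\big(\nu_0+\nu_1(|Q|+|Q'|)\big)^{q-2}|Q-Q'|;
\]
see the appendix of \cite{BMS}. Hence \eqref{eq:hol} holds with $\theta=q-1$, and with every $\theta\in[q-1,1]$ if $\nu_0>0$. Conditions \eqref{eq:V} and \eqref{eq:W} are open. So it suffices to check them at the limit value $b=4+\gamma/\theta$, and in case (b) at $\beta=0$.

(a) Take $\theta=\gamma=\beta$ and $b=5$. If $\nu_0>0$, let $\gamma=7/8$. The left sides of \eqref{eq:V} and \eqref{eq:W} are $37/192$ and $(219-172q)/24$, and $14/11<219/172$. If $\nu_0=0$, let $\gamma=q-1$. Then \eqref{eq:V} holds since $5\gamma<3$, and \eqref{eq:W} reads $4q^2-32q+33>0$.

(b) Take $\theta=\gamma$ and $b=5$. The conditions become $\gamma<15/16$ and $25q<30+3\gamma$. Let $\gamma$ be close to $15/16$ if $\nu_0>0$, and let $\gamma=q-1$ if $\nu_0=0$.

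(c) Take $\theta=1$, $\beta=\gamma=3/5$ and $b=23/5$. The left sides are $1/75$ and $1/60$.
\end{proof}

We shall also change the amplitude. For $\Theta\ge1$ put
\begin{equation}\label{eq:scale}
\tilde v(x,t)=\Theta^{-1}v(x,t/\Theta),\qquad\A_\Theta(Q)=\Theta^{-2}\A(\Theta Q).
\end{equation}
Then $v$ solves \eqref{eq:pl} if and only if $\tilde v$ solves it with the law $\A_\Theta$. This law satisfies \eqref{eq:hol} with the constant $K\Theta^{\theta-2}\le K$. The quantities $R$, $\Eu(u)$ and $K\osc_s(u)$ are all multiplied by $\Theta^{-2}$.

\subsection{Littlewood--Paley bounds}
The following bounds are standard:
\begin{equation}\label{eq:LP}
\begin{gathered}
\|\PP f\|_s\le C\|f\|_s,\qquad\|f\|_0\le C|f|_1,\qquad\|\divv G\|_{-1}\le C|G|_1,\\
\|\divv G\|_{s-1}\le C\sup_{y\ne0}|y|^{-s}|G(\cdot+y)-G|_1\quad(0<s<1).
\end{gathered}
\end{equation}
Since $\Delta_j(1-S_n)=0$ for $j<n$,
\begin{equation}\label{eq:tail}
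\cL_n(f-S_nf)\le C\cH(f).
\end{equation}

\begin{lem}\label{lem:crit}
We have $\cL_n(f)+\cH(f)\le4\lambda_n^\gamma\sup_t\|f\|_0$. If $\|f\|_0\le\varphi(t)$ and $\|f\|_{-1}\le l\varphi(t)$ with $l\le\lambda_n^{-1}$, then
\[
\cL_n(f)+\cH(f)\le2(\lambda_nl)^{1-\gamma}\lambda_n^{-1}[\varphi]_n\le4\,l^{1-\gamma}\sup_t\varphi .
\]
\end{lem}
\begin{proof}
The first claim holds because $\|f\|_s$ increases with $s$. For the second, let $s\in\{\beta,\gamma\}$. Interpolation gives $\|f\|_{s-1}\le l^{1-s}\varphi$. Hence $\lambda_n^s\|f\|_{-1}+\|f\|_{s-1}\le2(\lambda_nl)^{1-\gamma}\lambda_n^{s-1}\varphi$.
\end{proof}

\subsection{Decomposition of tensors}
Let $\cK$ consist of the six unit vectors $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $k\otimes k$ form a basis of the symmetric matrices, and their sum is $2\,\mathrm{Id}$. Write $G=\sum_k\ell_k(G)k\otimes k$ with $\ell_k$ linear, and choose $C'$ with $|\ell_k(G)|\le C'|G|$. The Lipschitz functions $\Gamma_k(G)=C'|G|-\ell_k(G)$ satisfy, for an absolute constant $C_1$,
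\begin{equation}\label{eq:dec}
\Gamma_k\ge0,\qquad\sum_k\Gamma_k(G)\le C_1|G|,\qquad\sum_k\Gamma_k(G)\,k\otimes k=2C'|G|\,\mathrm{Id}-G .
\end{equation}

\subsection{A scheduling lemma}
\begin{lem}\label{lem:greedy}
For $i=1,2,\dots$ let $(\omega_{i,\alpha})_\alpha$ be a probability vector on a set of $\mathcal N$ labels. There are labels $\alpha_1,\alpha_2,\dots$ such that, for all $i$ and $\alpha$,
\[
-1\le\sum_{i'\le i}\big(\omega_{i',\alpha}-\mathbf 1_{\alpha_{i'}=\alpha}\big)\le\log\mathcal N .
\]
\end{lem}
\begin{proof}
Call this sum the backlog of $\alpha$. At step $i$, first add $\omega_{i,\alpha}$ to each backlog. Then let $\alpha_i$ be a label with largest backlog, and subtract $1$ from it. Before the subtraction the backlogs sum to $1$, so the largest is positive. This gives the lower bound.

Let $H_j=\sum_{l=j+1}^{\mathcal N}1/l$. We claim that after each step any $j$ backlogs sum to at most $jH_j$. If the $j$ labels include $\alpha_i$, their sum has not increased. Otherwise adjoin $\alpha_i$. Before the subtraction, these $j+1$ backlogs sum to at most $(j+1)H_{j+1}+1=(j+1)H_j$, and that of $\alpha_i$ is the largest. The claim follows by induction. Take $j=1$.
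\end{proof}

\section{Vortices}\label{sec:vort}
\subsection{Concentrated fields}
A Lipschitz field $U$ is a \emph{$(P,r)$-bump centred at $X$} if it is $C^2$ off the sphere $\partial B_r(X)$ and satisfies there
\[
|\nabla^jU|\le CP\varrho^{-3-j}\quad(j=0,1,2),\qquad\varrho(x)=r+\dist(x,X).
\]
Here $r<1/8$ and $C$ is an absolute constant. Integration gives
\begin{equation}\label{eq:bump}
|U|_1\le CP|\log r|,\qquad|\nabla U|_p^p\le CP^pr^{3-4p}\quad(1\le p\le2).
\end{equation}

\begin{lem}\label{lem:osc}
If $0<s\le\theta$ and $1\le\lambda\le1/r$, then
\[
\lambda^s\int|\nabla U|^\theta+\osc_s(U)\le C|\log r|\,P^\theta\big(\lambda^s+r^{3-4\theta-s}\big).
\]
\end{lem}
\begin{proof}
We use $\int\varrho^{-a}\le C|\log r|(1+r^{3-a})$. This bounds the first term. To estimate $\int|\nabla U(x+y)-\nabla U(x)|^\theta dx$, split the domain into three parts.

The set $\{\varrho\le4|y|\}$ contributes at most $2\int_{\varrho\le5|y|}|\nabla U|^\theta\le CP^\theta|y|^s\int\varrho^{-4\theta-s}$.

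If $\varrho(x)>4|y|$ and the segment $[x,x+y]$ misses the sphere, the integrand is at most $C(P\varrho^{-5}|y|)^\theta\le CP^\theta|y|^s\varrho^{-4\theta-s}$.

The remaining points exist only if $|y|\le r$, and they form a set of measure at most $Cr^2|y|$. They contribute at most $Cr^2|y|(P/r^4)^\theta\le CP^\theta|y|^sr^{3-4\theta-s}$.
\end{proof}

\subsection{Hill's vortex}
For a unit vector $k$, Hill's vortex \cite{Hill} on $\R^3$ is
\[
V=\curl\big(\Psi(|x|)\,k\times x\big),\qquad
\Psi(s)=\begin{cases}\frac54-\frac34s^2,&s\le1,\\[2pt] \frac12s^{-3},&s\ge1.\end{cases}
\]
It is Lipschitz, and $|\nabla^jV|\le C(1+|x|)^{-3-j}$ off the unit sphere for $j\le2$. Let $\mu=\frac{15}4(1-|x|^2)_+$, so that $\int\mu=2\pi$. A direct computation gives
\begin{equation}\label{eq:hill}
\begin{aligned}
\curl V&=\tfrac{15}2\,(k\times x)\mathbf 1_{B_1}=\curl(\mu k),\\
\curl V\times(V-k)&=\nabla\Big(\tfrac{45}8(1-|x|^2)_+|k\times x|^2\Big).
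\end{aligned}
\end{equation}
The second identity says that $V$ is an Euler flow travelling with velocity $k$.

\subsection{Flights}
Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi^2=1$, and let $\Phi(s)=\int_0^s\phi$. Given a radius $r<1/8$, a speed $A$ and a duration $\tau$, put
\[
P=2\pi r^3A,\qquad E=PA,\qquad L=A\tau,\qquad\mu_r(x)=\frac{\mu(x/r)}{2\pi r^3}.
\]
The \emph{flight from $y$ in direction $k$} is the field $w=\PP\mathsf m$ on $\T^3\times[0,\tau]$, where
\[
\mathsf m=P\phi(t/\tau)\,\mu_r(x-X(t))\,k,\qquad X(t)=y+L\Phi(t/\tau)k .
\]
Its \emph{force} is $F=\frac P\tau\phi'(t/\tau)\,\mu_r(x-X(t))\,k$. Let $\sigma_k$ be the probability measure $\int_0^1\phi(s)^2\delta_{L\Phi(s)k}\,ds$, which is supported in the segment $[0,Lk]$. Write $\partial_k=k\cdot\nabla$.

\begin{lem}\label{lem:flight}
\begin{enumerate}[(a)]
\item $w(t)$ is a $(P,r)$-bump centred at $X(t)$. Moreover, $|w|_2^2$ is a bounded constant times $E\phi(t/\tau)^2$, and $|\partial_tw|_2\le CE^{1/2}(1/\tau+A/r)$.
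\item $\Eu(w)=\PP(F+F')$, where $|F|_1\le CE/L$ and $|F'|_1\le CEr^2$.
\item The measure $\partial_k\sigma_k$ has total variation at most $C/L$, and
\[
\int_0^\tau F\,dt=\tau E\,k\,(\partial_k\sigma_k*\mu_r)(\cdot-y).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $A_t=A\phi(t/\tau)$, so that $X'=A_tk$. We have $w=\curl\curl(\mathcal G*\mathsf m)$, where $\mathcal G$ is the periodic Green function of $-\Delta$. With the Newtonian kernel in place of $\mathcal G$, this formula gives $A_tV((x-X)/r)$, by \eqref{eq:hill}. The two kernels differ by a smooth function near the origin, and $|\mathsf m|_1\le CP$. Hence
\[
w=A_tV\big((x-X)/r\big)+H\quad\text{in }B_{1/4}(X),\qquad|H|_{C^2}\le CP .
\]
Outside this ball, $|w|_{C^2}\le CP$. So $w$ is a bump. The other claims in (a) follow from translation invariance and the boundedness of $\PP$ on $L^2$.

Let $\Omega=\curl w=\curl\mathsf m$, which is supported in $\overline{B_r(X)}$. Modulo gradients,
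\[
\partial_t\mathsf m=F-A_t\,\partial_k\mathsf m=F-\Omega\times A_tk,\qquad w\cdot\nabla w=\Omega\times w .
\]
By \eqref{eq:hill}, $\Omega\times(w-H-A_tk)$ is a gradient. This gives (b) with $F'=\Omega\times H$, since $|\Omega|_1\le CP/r$, $P^2/r=2\pi Er^2$ and $P/\tau=E/L$.

Integration by parts in $s$ gives $L\,\partial_k\sigma_k=\int_0^1\phi'(s)\delta_{L\Phi(s)k}\,ds$. Since $\tau E=PL$, this proves (c).
\end{proof}

\subsection{A steady vortex}
By Gavrilov's theorem \cite{Gav}, there is a nonzero divergence-free $Z\in C_c^\infty(\R^3;\R^3)$ such that $Z\cdot\nabla Z$ is the gradient of a smooth compactly supported function. We normalise $Z$ so that it is supported in $B_1$ and has unit $L^2$ norm. Its components satisfy $Z_i=\divv(x_iZ)$.

\section{Definition of $u_{n+1}$}\label{sec:step}
We assume the hypotheses of Proposition \ref{prop:main}, with $c_0$ so small that $C_1c_0|S_Nf|_1\le|f|_1$ for all $N$ and $f$. We construct
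\[
u_N=u,\qquad u_{n+1}=u_n+w_n+z_n+\psi_n\quad(n\ge N).
\]
Here $w_n$ is a sequence of flights, $z_n$ is a reservoir of energy, and $\psi_n$ is a temporal corrector. All three belong to $C^1([0,T];L^2)\cap C([0,T];H^1)$. We usually drop the index $n$.

Constants $C$ may depend on the exponents, on $\eps$ and on $M$, but not on $n$, $N$, $T$ or $T_0$. We write $X\lessapprox Y$ if $X\le C\lambda^{C''\eps}Y$, where $C''$ depends only on the exponents, and $X\approx Y$ if also $Y\lessapprox X$. In particular, $n\lessapprox1$. Throughout, $\eps$ is small and then $N_0$ is large. Thus a quantity that is $\lessapprox\lambda^{-a}$, with $a>0$ determined by the exponents, is at most $\lambda^{-3\eps}$.

\subsection{Parameters}
Let $\Lambda=4/(1-\gamma)$ and
\[
\begin{gathered}
E=\lambda^{\eps-\beta},\qquad P=\lambda^{-b},\qquad A=E/P,\qquad r=\Big(\frac P{2\pi A}\Big)^{1/3},\\
h=2^{-\lceil n(1+\Lambda^2\eps)\rceil},\qquad\delta=\frac h{30n}.
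\end{gathered}
\]
Choose $L$ between $\frac12\lambda^{-1-\Lambda\eps}$ and $\lambda^{-1-\Lambda\eps}$ so that, with $\tau=L/A$, the ratio $T/\tau$ is an integer. This is possible because $\tau\le\lambda^{-5}\le T$. Since $b>4+\gamma$, we have $\kappa>8/3$. Hence
\begin{equation}\label{eq:sizes}
r\approx\lambda^{-\kappa},\quad\delta\approx h\approx L\approx\lambda^{-1},\quad\tau\approx\lambda^{\beta-b-1},\quad r\le\delta^{3/2}\le h\le L\le\lambda^{-1}.
\end{equation}

\subsection{Disjoint paths}
\begin{lem}\label{lem:lines}
There are points $o_{n,k}$ ($k\in\cK$) and $x_n$ in $\T^3$ with the following property. The six sets $o_{n,k}+h_n\Z^3+\R k$ and the point $x_n$ are at distance at least $\delta_n$ from one another, and from the corresponding sets and points of all earlier steps.
\end{lem}
\begin{proof}
Treat $x_n$ as a seventh base point, with any direction from $\cK$, and choose the base points one at a time. When we choose a point $o$ with direction $k$, at most $7n$ sets are already present. Each lies in a set $o'+h_n\Z^3+\R k'$, because earlier values of $h$ are multiples of $h_n$. There is a nonzero $\nu\in\Z^3$ with $|\nu|\le2$ that is orthogonal to $k$ and $k'$. The distance between the two sets is at least $\frac12\dist(\nu\cdot(o-o'),h_n\Z)$. This is less than $\delta_n$ for a set of points $o$ of measure $4\delta_n/h_n$. Since $7n\cdot4\delta_n/h_n<1$, a suitable $o$ exists.
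\end{proof}

\subsection{The error and its low frequencies}
Let $f_n=\Eu(u_n)-\PP\divv\A(Du_n)$. Put $G=S_NR$ if $n=N$, and $G=\cR S_nf_n$ if $n>N$. In both cases $G$ is symmetric, $\PP\divv G=S_nf_n$, and $|\nabla G|_1\le C\lambda|G|_1$ by Bernstein's inequality. The inductive hypothesis is
\begin{equation}\label{eq:ind}
C_1\big[|G|_1\big]_n\le\lambda^\eps .
\end{equation}
It holds for $n=N$ by \eqref{eq:h1}. Put $\rho_k=\Gamma_k(G)\ge0$. By \eqref{eq:dec},
\begin{equation}\label{eq:rho}
\sum_k|\rho_k|_1\le C_1|G|_1\le E,\qquad|\nabla\rho_k|_1\le C\lambda|G|_1,\qquad\PP\sum_kk\,\partial_k\rho_k=-S_nf_n .
\end{equation}

\subsection{Choice of $w$}
A \emph{route} is a pair $\alpha=(k,y)$ with $k\in\cK$ and $y\in(o_{n,k}+h\Z^3)/\Z^3$. Its \emph{demand} is
\[
d_\alpha(t)=\int_{y+[0,h)^3}\rho_k(x,t)\,dx .
\]
Divide $[0,T]$ into slots of length $\tau$. In the $i$-th slot, give the route $\alpha$ the weight $\omega_{i,\alpha}=(\tau E)^{-1}\int_{\text{slot}}d_\alpha\,dt$. These weights sum to at most $1$ by \eqref{eq:rho}. Give the remaining weight to one more label, called \emph{idle}.

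Apply Lemma \ref{lem:greedy} with $\mathcal N=6h^{-3}+1$. If the label of a slot is $(k,y)$, then in that slot $w$ is the flight from $y$ in direction $k$, and $F$, $F'$ are as in Lemma \ref{lem:flight}. In idle slots, $w=F=F'=0$. Note that $w$ vanishes near the ends of every slot.

\subsection{Choice of $\psi$}
Let $I_\alpha$ be the time integral of the force of a flight on the route $\alpha$. Put
\[
\bar F=\frac1{\tau E}\sum_\alpha d_\alpha I_\alpha,\qquad Y(t)=\int_0^t(F-\bar F)\,dt' .
\]
Let $J$ be convolution with a standard mollifier supported in $B_h$. Let $\iota=1$ in case (i) and $\iota=0$ in case (ii). Define
\[
\psi=-\PP J\Big(Y(t)-\iota\frac tTY(T)\Big).
\]
By Lemma \ref{lem:flight}(c),
\begin{equation}\label{eq:Fbar}
J\bar F=\sum_kk\,\partial_k\sigma_k*\tilde\rho_k,\qquad\text{where}\quad\tilde\rho_k=J\sum_yd_{(k,y)}\,\mu_r(\cdot-y).
\end{equation}

\subsection{Choice of $z$}
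In case (i) we put $z=0$. In case (ii) let
\[
\Xi_m=|u_{m+1}|_2^2-|u_m|_2^2-|w_m|_2^2-|z_m|_2^2
\]
collect the cross terms of step $m$. We compensate for them at step $2m$. Put $\xi_N=\xi$, put $\xi_{2m}=-\Xi_m$ for $m\ge N$, and put $\xi_n=0$ for all other $n$. In case (ii) we add the inductive hypothesis
\begin{equation}\label{eq:xi}
|\xi_n|\le E,\qquad|\xi_n'|\le E/\tau .
\end{equation}
It holds for $n=N$. Fix an absolute constant $C_2$ with $|w|_2^2\le(C_2-2)E$, and define
\begin{equation}\label{eq:z}
z=\zeta(t)^{1/2}\,r^{-3/2}Z\Big(\frac{x-x_n}r\Big),\qquad\zeta=C_2E-|w|_2^2+\xi_n .
\end{equation}
Then $E\le\zeta\le(C_2+1)E$ and $|\zeta'|\le CE/\tau$. Hence $z$ is a $(P,r)$-bump centred at $x_n$. Also $\Eu(z)=\partial_tz$, and since $Z_i=\divv(x_iZ)$,
\begin{equation}\label{eq:zerr}
\|\partial_tz\|_0\le CE/L,\qquad\|\partial_tz\|_{-1}\le CrE/L,\qquad|\partial_tz|_2\le CE^{1/2}/\tau .
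\end{equation}

\subsection{The new error}
Lemma \ref{lem:flight}(b), \eqref{eq:rho} and \eqref{eq:Fbar} give
\begin{equation}\label{eq:step}
\Eu(u_{n+1})=\Eu(u_n)-S_nf_n+g_n,\qquad g_n=g^{\rm osc}+g^{\rm len}+g^{\rm int}+g^{\rm cor},
\end{equation}
where
\begin{align*}
g^{\rm osc}&=\PP(F-JF)+\PP\sum_kk\,\partial_k\sigma_k*(\tilde\rho_k-\rho_k)+\partial_tz,\\
g^{\rm len}&=\PP\sum_kk\,\partial_k(\sigma_k*\rho_k-\rho_k),\\
g^{\rm int}&=\cB(w,u_n)+\cB(z,u_n+w),\\
g^{\rm cor}&=\cB\big(\psi,u_n+w+z+\tfrac12\psi\big)+\PP F'+\iota T^{-1}\PP JY(T).
\end{align*}

\section{Estimates}\label{sec:est}
In this section we assume the inductive hypotheses at all steps up to and including $n$.

\subsection{Estimates for the increments}
In case (i), let $\cI$ be the union of the slots that are not idle. In case (ii), let $\cI=[0,T]$. Thus $w$ and $z$ vanish outside $\cI$.

\begin{lem}\label{lem:inc}
We have $\langle\mathbf 1_{\cI}\rangle\le C\lambda^{\beta-\gamma}$ and
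\begin{equation}\label{eq:psi}
|\nabla^j\psi|_\infty\lessapprox\lambda^{3+j-b}\qquad(j=0,1,2).
\end{equation}
Moreover,
\begin{equation}\label{eq:inc}
\sup_t|u_{n+1}-u_n|_2\le CE^{1/2},\qquad\big\langle|\nabla(u_{n+1}-u_n)|_p^p\big\rangle^{1/p}\le\lambda^{-2\eps}.
\end{equation}
If $\beta=\gamma$, the last bound holds with $\sup_t$ in place of $\langle\cdot\rangle$. Finally, $|u_{n+1}|_2+|\nabla u_{n+1}|_1\le C$.
\end{lem}
\begin{proof}
The bound on $\cI$ is trivial in case (ii), where $\beta=\gamma$. In case (i), Lemma \ref{lem:greedy} shows that a route is used at most once more than its total weight. Hence
\[
\langle\mathbf 1_{\cI}\rangle\le C_1E^{-1}\langle|G|_1\rangle+\mathcal N\tau/T_0 .
\]
The first term is at most $\lambda^{\beta-\gamma}$ by \eqref{eq:ind}. The second is $\lessapprox\lambda^{3+\beta-b}$, which is smaller because $b>4+\gamma$.

At the end of a slot, $Y$ is a linear combination of the $I_\alpha$ with coefficients bounded by $\log\mathcal N\le Cn$. During a slot, $Y$ changes by at most $CP$ in $L^1$. We have $|I_\alpha|_1\le CP$, and at most $C(L/h)^3$ of the functions $JI_\alpha$ are nonzero at any given point. Therefore
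\[
|\nabla^jJY|_\infty\le Cn(L/h)^3Ph^{-3-j}\qquad(j\le3).
\]
Since $\PP$ is bounded on the H\"older spaces $C^{j,\eps}$, this gives \eqref{eq:psi}. It gives the same bounds for $\PP JY(T)$.

The $L^2$ bound in \eqref{eq:inc} is now clear. By \eqref{eq:bump},
\[
\big\langle|\nabla w|_p^p+|\nabla z|_p^p\big\rangle\lessapprox\lambda^{\beta-\gamma-bp-(3-4p)\kappa},
\]
and the exponent is negative by \eqref{eq:W}. If $\beta=\gamma$, this bound holds at each time. Finally, $|\nabla w|_1+|\nabla z|_1\le CP/r\le Cr^{1/2}$. Summing over the steps gives the last claim.
\end{proof}

\subsection{Interaction of the vortices}
\begin{lem}\label{lem:int}
Let $(U,u')$ be $(w,u_n)$ or $(z,u_n+w)$. At every time,
\[
\int|U||u'|\lessapprox\lambda^{3/2-b},\qquad\int\big(|U||\nabla u'|+|\nabla U||u'|\big)\lessapprox\lambda^{3/2-b}/r .
\]
\end{lem}
\begin{proof}
Let $B$ be the ball of radius $\delta/2$ around the centre of $U$. Consider a bump of step $m$ that occurs in $u'$. By Lemma \ref{lem:lines}, its function $\varrho$ is at least $\max(r_m,\delta/2)$ in $B$. So in $B$ its $j$-th derivative is at most
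\[
CP_mr_m^{-3/2}\delta^{-3/2-j}\le CE_m^{1/2}\delta^{-3/2-j}\qquad(j=0,1).
\]
Sum over $m$, and use \eqref{eq:h2} for $u$ and \eqref{eq:psi} for the correctors. We obtain $|u'|\le C\delta^{-3/2}$ and $|\nabla u'|\le C\delta^{-5/2}$ in $B$. By \eqref{eq:bump}, the two integrals over $B$ are at most $CnP\delta^{-3/2}$ and $CP(n\delta^{-5/2}+r^{-1}\delta^{-3/2})$.

Outside $B$ we have
\[
|U|\le CP\delta^{-3},\qquad|U|_{L^2(B^c)}\le CP\delta^{-3/2},\qquad|\nabla U|_{L^2(B^c)}\le CP\delta^{-5/2}.
\]
Since $|u'|_2+|\nabla u'|_1\le C$, the two integrals over $B^c$ are at most $CP\delta^{-3/2}$ and $CP\delta^{-3}$. Now use \eqref{eq:sizes}.
\end{proof}

\subsection{Estimates on the inviscid error}
\begin{lem}\label{lem:g}
$\cL_n(g_n)+\cH(g_n)\le\lambda^{-\eps}$.
\end{lem}
\begin{proof}
We apply \eqref{eq:LP} and Lemma \ref{lem:crit} to each of the four terms.

\emph{The term $g^{\rm osc}$.} Put $\mathsf E=E\mathbf 1_{\cI}+|G|_1$. By \eqref{eq:ind} and Lemma \ref{lem:inc}, $[\mathsf E]_n\le C\lambda^\eps$. We have $|F|_1\le C\mathsf E/L$ and $\|F-JF\|_{-1}\le Ch|F|_1$. The density $\tilde\rho_k$ is obtained from $\rho_k$ by moving mass over distances at most $Ch$. Hence
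\[
|\tilde\rho_k-\rho_k|_1\le2|\rho_k|_1,\qquad\|\tilde\rho_k-\rho_k\|_{-1}\le Ch|\rho_k|_1 .
\]
Convolution with $\partial_k\sigma_k$ costs a factor $C/L$. Together with \eqref{eq:zerr}, this shows that Lemma \ref{lem:crit} applies with $l=h$ and $\varphi=C\mathsf E/L$. It gives the bound
\[
C(\lambda h)^{1-\gamma}(\lambda L)^{-1}\lambda^\eps\le C\lambda^{-4\Lambda\eps+\Lambda\eps+\eps}\le C\lambda^{-3\eps}.
\]

\emph{The term $g^{\rm len}$.} We have $|\sigma_k*\rho_k-\rho_k|_1\le L|\nabla\rho_k|_1$. By \eqref{eq:rho}, Lemma \ref{lem:crit} applies with $l=L$ and $\varphi=C\lambda|G|_1$. It gives $C(\lambda L)^{1-\gamma}\lambda^\eps\le C\lambda^{-3\eps}$.

\emph{The term $g^{\rm int}$.} By Lemma \ref{lem:int} we may take $l=r$ and $\varphi\lessapprox\lambda^{3/2-b}/r$. The resulting bound is $\lessapprox\lambda^{3/2-b+\gamma\kappa}$. The exponent is negative, because
\[
b-\gamma\kappa\ge b\Big(1-\frac{2\gamma}3\Big)>(4+\gamma)\Big(1-\frac{2\gamma}3\Big)>\frac53 .
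\]

\emph{The term $g^{\rm cor}$.} By Lemma \ref{lem:inc}, the first summand has $\|\cdot\|_0\le C|\psi|_{C^1}\lessapprox\lambda^{4-b}$. The second has $\|\cdot\|_0\le CEr^2\le C\lambda^{-5}$. The third is present only when $T\ge\lambda_N^{-1}$, and then it is $\lessapprox\lambda^{4-b}$. Since $b-4>\gamma$, the first claim of Lemma \ref{lem:crit} gives a negative power of $\lambda$.
\end{proof}

\subsection{Estimates on the viscous stress}
\begin{lem}\label{lem:visc}
We have
\[
\cL_n\big(\divv(\A(Du_{n+1})-\A(Du_n))\big)\le C,\qquad\cH\big(\divv\A(Du_{n+1})\big)\le C .
\]
\end{lem}
\begin{proof}
Let $U$ be one of $w,z,\psi$. We claim that
\begin{equation}\label{eq:viscU}
\Big[\int|\nabla U|^\theta\Big]_n+\cO(U)\le\lambda^{-\eps}.
\end{equation}
For $U=\psi$, \eqref{eq:psi} gives $|\nabla\psi(x+y)-\nabla\psi(x)|\lessapprox\lambda^{4-b}\min(1,\lambda|y|)$. So the left side of \eqref{eq:viscU} is $\lessapprox\lambda^{\gamma+(4-b)\theta}$, a negative power.

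For $U=w$ or $z$, apply Lemma \ref{lem:osc} with $s=\beta$ and $s=\gamma$. Use $\langle\mathbf 1_{\cI}\rangle\le C\lambda^{\beta-\gamma}$ and $r^{\gamma-\beta}\le\lambda^{\beta-\gamma}$. The left side of \eqref{eq:viscU} is then
\[
\lessapprox P^\theta\lambda^\gamma+\lambda^{\beta-\gamma}P^\theta r^{3-4\theta-\gamma}.
\]
Both terms are bounded by negative powers of $\lambda$, the second by \eqref{eq:V}. This proves the claim.

The first assertion follows from \eqref{eq:hol}, \eqref{eq:LP} and \eqref{eq:viscU}. For the second, the subadditivity of $s\mapsto s^\theta$ gives
\[
\cH\big(\divv\A(Du_{n+1})\big)\le CK\cO(u_{n+1})\le CK\cO(u)+CK\sum_{m=N}^n\lambda_m^{-\eps}\le C .\qedhere
\]
\end{proof}

\subsection{Estimates on the energy}
\begin{lem}\label{lem:en}
In case (ii), $|\Xi_n|\le E_{2n}$ and $|\Xi_n'|\le E_{2n}/\tau_{2n}$.
\end{lem}
\begin{proof}
Lemma \ref{lem:int} and \eqref{eq:psi} give $|\Xi_n|\lessapprox\lambda^{3-b}$. This proves the first bound, since $b-3>2\gamma$.

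For the derivative a crude estimate suffices. Note that $A/r\approx\lambda^{(5b-4\gamma)/3}$, and that this exponent exceeds $5$. By Lemma \ref{lem:flight}(a) and \eqref{eq:zerr}, $|\partial_tw|_2+|\partial_tz|_2\le CA/r$. Also $|\partial_t\psi|_2\le Ch^{-3/2}E/L\lessapprox\lambda^{5/2}$. Summing over the steps and using \eqref{eq:h2}, we get
\[
|\Xi_n'|\lessapprox\lambda^{(5b-4\gamma)/3},\qquad\text{while}\qquad E_{2n}/\tau_{2n}\approx\lambda^{2(b+1-2\gamma)} .
\]
The second exponent is the larger one, because $8\gamma<b+6$.
\end{proof}

\section{Proof of the main Proposition \ref{prop:main}}\label{sec:pf}
\subsection{Closing the induction}
Lemma \ref{lem:en} provides \eqref{eq:xi} at every step at which it is needed. It remains to prove \eqref{eq:ind} at step $n+1$. By \eqref{eq:step},
\[
f_{n+1}=(1-S_n)f_n+g_n-\PP\divv\big(\A(Du_{n+1})-\A(Du_n)\big).
\]
Since $(1-S_n)S_m=0$ for $m<n$, summing \eqref{eq:step} over the earlier steps gives
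\[
(1-S_n)f_n=(1-S_n)\Big(\Eu(u)+\sum_{N\le m<n}g_m-\PP\divv\A(Du_n)\Big).
\]
The expression in the large bracket has $\cH\le C$, by \eqref{eq:h1} and Lemmas \ref{lem:g} and \ref{lem:visc}. So \eqref{eq:tail} and the same two lemmas yield
\begin{equation}\label{eq:fn}
\cL_{n+1}(f_{n+1})\le2\cL_n(f_{n+1})\le C,
\end{equation}
with $C$ independent of $n$ and $N$. The tensor $\cR S_{n+1}f_{n+1}$ is a sum of $n+2$ dyadic pieces, each of $L^1$ norm at most $C\|f_{n+1}\|_{-1}$. Hence
\[
C_1\big[|\cR S_{n+1}f_{n+1}|_1\big]_{n+1}\le Cn\le\lambda_{n+1}^\eps
\]
if $N_0$ is large. The induction is complete.

\subsection{Passing to the limit}
By \eqref{eq:inc}, the sequence $u_n$ converges in $C(L^2)\cap L^p(W^{1,p})$ to a field $v$ satisfying \eqref{eq:concl}. If $\beta=\gamma$, it converges in $C(W^{1,p})$, with the stated bound. By \eqref{eq:hol}, $\A(Du_n)\to\A(Dv)$ in $L^1$. By \eqref{eq:fn}, $f_n\to0$ in distributions. Thus $v$ solves \eqref{eq:pl}.

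In case (i), all increments vanish at $t=0$ and at $t=T$.

In case (ii), \eqref{eq:z} gives
\[
|u_n|_2^2=|u|_2^2+\sum_{N\le m<n}\big(C_2E_m+\xi_m+\Xi_m\big).
\]
The series $\sum\Xi_m$ converges absolutely, and each $\Xi_m$ is cancelled by $\xi_{2m}$. In the limit we obtain the formula in (ii), with $C_*=C_2/(1-2^{\eps-\gamma})$. At $t=0$ all the $w_n$ and $\psi_n$ vanish. So \eqref{eq:z} determines the $z_n(0)$ recursively from $u(0)$ and $\xi(0)$. \qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
Take the exponents of Lemma \ref{lem:exp}(a). In this section the constants depend on $a$, but not on $N$.

The tensor $W=\A(Da)-a\otimes a$ belongs to $C^\gamma$. Let $T=\lambda_N^{-3}$ and $T_0=1$, and make one explicit time step:
\[
u=a+t\,S_N\PP\divv W .
\]
Then $|\nabla^j\partial_tu|_\infty\le C\lambda_N^{1-\gamma+j}$ for $j\le2$. Hence $u$ is bounded in $C^2$, and $|u-a|_{C^1}\le C\lambda_N^{-1}$. We may take
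\[
R=(S_NW-W)+(u\otimes u-a\otimes a)-\big(\A(Du)-\A(Da)\big),
\]
which satisfies $|R|_1\le C\lambda_N^{-\gamma}$. Also $\|\Eu(u)\|_{\gamma-1}+\osc_\gamma(u)\le C$. So \eqref{eq:h1} and \eqref{eq:h2} hold for large $N$, with $M$ independent of $N$.

For $0\le\sigma\le\lambda_N$, apply Proposition \ref{prop:main}(ii) with $\xi(t)=-\sigma t$. The resulting solutions $v^\sigma$ have a common datum $v_0$, which is as close to $a$ as required if $N$ is large. They are distinct, because their kinetic energies differ.

Since $\A(Q):Q\le C|Q|^q$ and $|\nabla(v^\sigma-u)|_q\le1$, we have $\int\A(Dv^\sigma):Dv^\sigma\le C$ at all times. Moreover,
\[
\Big|\frac d{dt}|u|_2^2\Big|=2\Big|\int\nabla S_Nu:W\Big|\le C .
\]
Therefore $e(t)-e(s)\le(C-\sigma)(t-s)$ for $s\le t$. Every $\sigma\in[C+1/\eta,\lambda_N]$ has the required property, and this interval is non-degenerate for large $N$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}
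Take the exponents of Lemma \ref{lem:exp}(b). Choose $\eps$ so small that, in addition, $\gamma\beta<\beta-\eps$. For a smooth field $u$ we use the tensor
\begin{equation}\label{eq:R}
R=\cR\partial_tu+u\otimes u-\A(Du).
\end{equation}

\subsection{Smooth states}\label{ssec:smooth}
Let $a$ and $a'$ be smooth, and let $u$ be the affine path from $a$ to $a'$ on $[0,T]$. Rescale by \eqref{eq:scale} with $\Theta^2=\lambda_N^\gamma$, and let $T_0$ be the rescaled length $\Theta T$. Then $[|\tilde R|_1]_N$ stays bounded as $N\to\infty$, and the other quantities in \eqref{eq:h1} and \eqref{eq:h2} tend to zero. So Proposition \ref{prop:main}(i) applies for large $N$. Scaling back gives a solution in $C(L^2)\cap L^q(W^{1,q})$ that joins $a$ to $a'$.

\subsection{Rough states}
Let $a\in L^2\cap W^{1,q}$, and let $j$ be large. On an interval of length $2^{-j}$, let $u$ be the affine path from $S_{j+1}a$ to $S_ja$. It has frequencies at most $2^{j+2}$. With $C$ independent of $j$, and for $s\in\{\beta,\gamma\}$,
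\[
\begin{gathered}
|u|_2+|\nabla u|_q+|\partial_tu|_1+2^{-j}|\partial_tu|_2+|R|_1\le C,\\
\|\Eu(u)\|_{s-1}+\osc_s(u)\le C2^{js}.
\end{gathered}
\]
The last bound uses $|\nabla u(\cdot+y)-\nabla u|_1\le C\min(1,2^j|y|)$ and Jensen's inequality.

Let $N=\lceil j\beta/(\beta-\eps)\rceil\ge j$. Rescale with $\Theta^2=C_3/E_N$, where $C_3\ge1$ is a constant. The new interval has length $\Theta2^{-j}\ge\lambda_N^{-1}$. Take $T_0=\lambda_N^{\gamma-\beta}\Theta2^{-j}$. Then
\[
\big[|\tilde R|_1\big]_N\le\frac{C}{C_3}\lambda_N^\eps,\qquad
\cH(\Eu(\tilde u))+K\Theta^{\theta-2}\cO(\tilde u)\le C\Theta^{-2}2^{j\beta}\le C .
\]
Fix $C_3$ so that the first bound in \eqref{eq:h1} holds. Condition \eqref{eq:h2} follows from Bernstein's inequality, with $M$ independent of $j$.

Apply Proposition \ref{prop:main}(i) and scale back. We obtain a solution $v$ that joins $S_{j+1}a$ to $S_ja$ in time $2^{-j}$, with
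\[
\sup_t|v-u|_2\le C\Theta E_N^{1/2}\le C,\qquad
\int|\nabla(v-u)|_q^q\,dt\le\Theta^{q-1}T_0\le C2^{-j}\lambda_N^\gamma .
\]
The last quantity is summable in $j$, because $\gamma\beta/(\beta-\eps)<1$.

Concatenate these solutions for $j\ge j_0$, on intervals that accumulate at $t=0$. The result is a solution in $L^\infty(L^2)\cap L^q(W^{1,q})$ that ends at $S_{j_0}a$. By the equation it has a weak limit in $L^2$ as $t\downarrow0$. Evaluating at the junction times shows that this limit is $a$.

In the same way, using the paths from $S_ja'$ to $S_{j+1}a'$, we join $S_{j_0}a'$ to $a'$. Choose $j_0$ with $4\cdot2^{-j_0}<T$, and join $S_{j_0}a$ to $S_{j_0}a'$ in the remaining time by Section \ref{ssec:smooth}. This proves 1).

\subsection{Extinction}
Fix a smooth field $a\ne0$, and put $M=1+K$, $N=N_0$ and $T=T_0=1$. Let $\tilde u=\sigma(1-t)a$. For a small fixed $\sigma>0$, the hypotheses \eqref{eq:h1} and \eqref{eq:h2} hold for all the laws $\A_\Theta$, $\Theta\ge1$, with the tensor \eqref{eq:R}.

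Proposition \ref{prop:main}(i) and \eqref{eq:scale} give solutions $v$ of the original system on $[0,1/\Theta]$ with
\[
|v(0)|_2^2=\Theta^2\sigma^2|a|_2^2,\qquad v(1/\Theta)=0,\qquad\int_0^{1/\Theta}\!\!\int\A(Dv):Dv\le C\Theta^{q-1}.
\]
The total energy is continuous. For large $\Theta$ it attains its maximum at some $t_0<1/\Theta$. Restart $v$ at $t_0$. The restarted solution is Leray--Hopf. Its initial energy is at least $\Theta^2\sigma^2|a|_2^2-C\Theta^{q-1}$, and its final total energy is at most $C\Theta^{q-1}$. Taking $\Theta$ large proves 2). \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}
Take the exponents of Lemma \ref{lem:exp}(a) or (c), so that $\beta=\gamma$. The argument of Section \ref{ssec:smooth} then gives a solution in $C(L^2\cap W^{1,p})$. This proves 2).

For 1), fix $\eta>0$ with $C_*\eta<\min\bar e$. For small $s>0$ let
\[
u=\big(\bar e(t)-C_*\eta\big)^{1/2}s^{-3/2}Z(x/s).
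\]
Since $\PP\divv(u\otimes u)=0$, we may take $R=\cR\partial_tu-\A(Du)$. Then
\[
|R|_1\le C\big(s^{3/2}+s^{3-5\theta/2}\big).
\]
Fix $s$ so that $2\sup_t|R|_1\le c_0\eta$. Rescale with $\Theta^2=\eta/E_N$, and let $T_0=\Theta T$. The first bound in \eqref{eq:h1} holds by the choice of $s$. The other hypotheses hold for large $N$, because $\Theta\to\infty$. Apply Proposition \ref{prop:main}(ii) with $\xi=0$ and scale back. The solution satisfies
\[
|v(t)|_2^2=|u(t)|_2^2+\Theta^2C_*E_N=\bar e(t).
\]
This completes the proof. \qed

\end{document}
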